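# The optimal base for counting Hamiltonian cycles in planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic algorithms that count the Hamiltonian cycles of a planar graph in time $O^*(4^{\rm tw})$ and in time $O^*(2^{\omega\,{\rm bw}})$. Here, tw is the width of a given tree decomposition, bw is the branchwidth, and $\omega$ is an exponent for matrix multiplication. These rates were known for the decision problem with randomization, while the base for counting in general graphs is six. We also prove that lowering the base four, even for pathwidth, would refute the primal pathwidth Strong Exponential Time Hypothesis, and that lowering the exponent $\omega$ would improve clique counting. The algorithms orient each cycle and weight it by its turning number, which makes connectivity a local property. The reductions encode almost two bits in each separator vertex by inverting the leading coefficient of the meander matrix. As a consequence, we improve the best deterministic $2^{O(\sqrt n)}$ bounds for the planar Hamiltonian cycle, travelling salesman, longest path, Steiner tree, feedback vertex set, and connected dominating set problems with polynomially bounded weights.

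**Keywords:** Hamiltonian cycles, planar graphs, treewidth, meander matrix

## I. INTRODUCTION

This article concerns the time needed to count the Hamiltonian cycles of a simple planar graph $G$ with $n$ vertices. We write tw and pw for the width of a tree or path decomposition supplied with $G$, and bw for its branchwidth. The symbol $O^*$ hides factors polynomial in the input size. Throughout, $\omega\le3$ is any constant such that a bilinear algorithm over $\mathbb Q$ multiplies $N\times N$ matrices in $O(N^\omega)$ operations. We use $\omega=2.372$ for comparison with earlier work, although every $\omega>9/4$ is now available [1].

To begin, we summarize what is known. In general graphs, one may count Hamiltonian cycles in time $O^*(6^{\rm pw})$ [2] and $O^*((2^\omega+2)^{\rm tw})$ [3]. R. Curticapean, N. Lindzey, and J. Nederlof [4] show that any base below six gives a faster algorithm for satisfiability, but the graphs of their reduction are not planar. The randomized Cut&Count method decides Hamiltonicity, without counting, in time $O^*(4^{\rm tw})$ [5] and $O^*(2^{\omega\,{\rm bw}})$ [6]. The latter is $O(2^{5.034\sqrt n})$ on planar graphs.

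Deterministic algorithms for planar graphs have been slower. Their constant in front of $\sqrt n$ fell from $6.903$ [7] to $5.571$ [8], and recently S. Caroppo, G. Da Lozzo, G. Di Battista, and J. Vihrovs [9] lowered it to $5.543$. A. Björklund, P. Kaski, and J. Nederlof count Hamiltonian cycles at the randomized rate, but only if the planar graph is bipartite (corollary 11 of [10]).

Our goals are as follows:

1. Count the Hamiltonian cycles of every planar graph deterministically in time $O^*(4^{\rm tw})$ and $O^*(2^{\omega\,{\rm bw}})$.
2. Improve the deterministic $2^{O(\sqrt n)}$ bound for every problem studied in [9].
3. Prove that neither the base four nor the exponent $\omega$ in item 1 can be lowered without a corresponding advance for satisfiability or for cliques.

Because the Exponential Time Hypothesis has been reported false [11], we state the results for item 3 as reductions, and no proof uses a complexity hypothesis. A base below four would refute the primal pathwidth hypothesis of M. Lampis [12]. In particular, it would solve CNF satisfiability with unrestricted clause width in time $O^*((2-\epsilon)^n)$, which remains open [13].

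Several of our tools come from earlier work. Replacing a loop weight by local weights on oriented loops is a standard device of statistical mechanics [14, 15]. Matrix multiplication on branch decompositions is due to F. Dorn [8]. Cancelling unwanted boundary states with the inverse of a connectivity matrix is the method of [4], and we follow the grid layout of [16]. What we add is a way to use oriented loops with only four states per separator vertex, starting from any tree decomposition, and a planar gadget that realizes any combination of non-crossing boundary states.

In section II, we complete goals 1 and 2 (theorem 4 and corollary 5). In section III, we complete goal 3 (theorem 11). Appendices A and B contain the two longer constructions.

## II. THE ORIENTED LOOP MODEL

A *branch decomposition* of $G$ is a tree $T$ whose internal nodes have degree three and whose leaves are the edges of $G$. Each edge $\tau$ of $T$ splits $E(G)$ in two, and its *middle set* comprises the vertices that meet both parts. The *width* of $T$ is the largest size of a middle set.

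**Definition 1.** A branch decomposition of a plane graph is *circular* if it has these two properties.

1. For every $\tau$ and every vertex $v$, the edges at $v$ on either side of $\tau$ are consecutive in the cyclic order around $v$.
2. At every internal node, at most two vertices lie in all three middle sets.

Its *span* is the largest size of the union of the three middle sets at a node.

Every connected bridgeless plane graph has a sphere-cut decomposition of width bw, computable in polynomial time [17, 7]. In such a decomposition, each split is made by a closed curve that meets the graph only in vertices and visits each vertex and face at most once. This gives property 1. It also shows that the three parts at a node are connected in the medial graph. Three vertices meeting all three parts would therefore give a planar $K_{3,3}$ minor, so property 2 holds as well.

For tree decompositions, we use the following lemma, proved in appendix A. (See [18] for the related description of planar separators by curves.)

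**Lemma 2.** *From a tree decomposition of width* tw *of a 2-connected plane graph, one may compute in polynomial time a circular branch decomposition of span at most* ${\rm tw}+1$.

Given a circular $T$, we let $T_v$ be a copy of the smallest subtree of $T$ containing all edges at $v$. For each edge $e=uv$ of $G$, we join the copies of the leaf $e$ in $T_u$ and $T_v$ by an *original edge*. We call the result $G^T$, and we call the edges of the trees $T_v$ *tree edges*.

By property 1, we may draw $T_v$ in a small disk around $v$ with its leaves in the correct cyclic order. Thus $G^T$ is planar. We fix a straight-line drawing of it [19], sheared so that no two vertices have the same height.

A *$d$-state model* on $G^T$ allows $d$ states on each tree edge and a bounded number of states on each original edge. Each vertex has a weight that depends on the states of its edges. In this article, a weight is zero or a signed Laurent monomial of polynomially bounded degree in a fixed number of variables. The *partition function* is the sum, over all states, of the product of the weights.

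**Lemma 3.** *If $T$ has width $w$ and span $\theta$, then the partition function of a $d$-state model on $G^T$, with $d$ fixed, is computable in time $O^*(d^{\min(\theta,\,\omega w/2)})$.*

*Proof.* We root $T$ at a leaf. An edge $\tau$ has one copy in $G^T$ for each vertex of its middle set. We tabulate the partition function of the part below $\tau$ as a function of the states of these copies. At a leaf, the table has bounded size.

At an internal node, at most two vertices lie in all three middle sets, and we enumerate the states of their six edges. Every other vertex there lies in exactly two middle sets. We let $a$, $b$, and $c$ count these vertices for the three pairs. The weight of each is a $d\times d$ matrix, which we apply to one index of one table. What remains is the product of a $d^a\times d^b$ matrix with a $d^b\times d^c$ matrix.

Direct multiplication costs $d^{a+b+c}\le d^\theta$. Alternatively, we cut the matrices into square blocks of side $d^m$, where $m=\min(a,b,c)$. Any two of $a,b,c$ sum to at most $w$, so $m\le w/2$, and the cost is of order
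$$d^{\,a+b+c-3m+\omega m}\le d^{\,w+(\omega-2)m}\le d^{\,\omega w/2}.$$
All entries have polynomial size. ∎

For a continuous family of nonzero vectors, we define its *index* as the signed number of times that it passes the direction $(1,0)$, counted positively for counterclockwise passages. By Hopf's theorem [20], the tangent of a simple closed curve has index $+1$ or $-1$ according to its orientation. No edge of our drawing is horizontal, so the tangent index of a polygon is a sum of contributions from its corners. If we give each corner the weight $q$ raised to its contribution, then the two orientations of a simple closed curve have total weight
$$\delta:=q+q^{-1}.\tag{1}$$

**Theorem 4.** *Let $G$ be planar, with polynomially bounded nonnegative integer edge lengths. Then one may count its simple cycles, or its simple paths between two given vertices, of every number of edges and every total length, deterministically in time $O^*(4^{\rm tw})$ and in time $O^*(2^{\omega\,{\rm bw}})$. In particular, this holds for Hamiltonian cycles.*

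*Proof.* A cycle lies in one block of $G$, and a path is a concatenation of paths in the blocks between its ends. So we may assume that $G$ is 2-connected. By lemmas 2 and 3 and the existence of sphere-cut decompositions, it suffices to give a four-state model.

We treat cycles first. Each tree edge has a direction and is either *used* or *idle*, giving four states. Each original edge is absent, or used with a direction. We fix a vertex $r_v$ in each $T_v$. A vertex of $T_v$ has nonzero weight in only three cases.

1. One used edge enters, one used edge leaves, and all idle edges enter.
2. No edge is used, and exactly one idle edge leaves.
3. The vertex is $r_v$, no edge is used, and all idle edges enter.

After contracting the used edges of $T_v$, we have a directed tree in which every out-degree is zero or one. Counting edges shows that it has exactly one sink. This sink is either a single passage between two original edges or the vertex $r_v$ in case 3, and it determines the directions of all idle edges. Hence, the allowed states correspond one-to-one with the sets of vertex-disjoint directed cycles of $G$.

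We give a used original edge the weight $y\,x^{\text{length}}$, absorbed into one of its ends, and we give each vertex in case 1 its corner weight. By (1), the partition function is
$$\sum_{\mathcal C}\delta^{|\mathcal C|}\prod_{C\in\mathcal C}y^{|E(C)|}x^{\operatorname{length}(C)},\tag{2}$$
where $\mathcal C$ ranges over the sets of vertex-disjoint undirected cycles. We rewrite this Laurent polynomial in $q$ as a polynomial in $\delta$ and take the coefficient of $\delta^1$.

For paths from $s$ to $t$, we change the rule at $r_s$ (resp. $r_t$). Now exactly one edge is used, it leaves (resp. enters), and all idle edges enter. The allowed states then comprise a path from $r_s$ to $r_t$ and some disjoint directed cycles. We weight each of these curves $\gamma$ by $q^{I(\gamma)}$, with
$$I(\gamma):=\operatorname{ind}(\gamma')-\operatorname{ind}(\gamma-r_s)-\operatorname{ind}(r_t-\gamma).\tag{3}$$
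The last two terms are sums of contributions from edges, so the weights are still local.

For the path, $I=0$. Indeed, after we round its corners, the direction of the secant $\gamma(u')-\gamma(u)$ extends continuously to the triangle $0\le u\le u'\le1$. This is Hopf's homotopy. The three sides of the triangle give the three terms of (3).

A cycle that avoids the path has the same winding number around $r_s$ and $r_t$. This number is zero or equals the tangent index. Hence $I=\pm1$, with opposite signs for the two orientations. Each cycle again has weight $\delta$, and we take the coefficient of $\delta^0$. ∎

**Corollary 5.** *On planar graphs with polynomially bounded nonnegative integer weights, the following problems have deterministic algorithms with running time $O^*\big(d^{(\omega/2)\sqrt{4.5n}}\big)$.*

1. *Hamiltonian cycle, travelling salesman, longest cycle, and longest path, with $d=4$.*
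2. *Steiner tree and feedback vertex set, with $d=5$.*
3. *Connected dominating set, with $d=6$.*

*Proof.* Every planar graph has ${\rm bw}\le\sqrt{4.5n}$ [21], so theorem 4 gives item 1. For the other items, we triangulate $G$ with dummy edges that are never selected, and we take a sphere-cut decomposition.

We color each vertex of $G$ *active* or with one of $d-4$ *passive* colors. We then select a set $F$ of edges with both ends in the active set $S$. Let $Y\subset G^T$ comprise the trees $T_v$ with $v\in S$ and the original edges in $F$. If $(S,F)$ has $c$ components, then a thin neighborhood of $Y$ has
$$L=2c-|S|+|F|\tag{4}$$
boundary curves.

We orient these curves by putting an arrow on each side of each edge of $Y$ and requiring that the arrows agree around every corner. A tree edge thus carries either two arrows or a passive color, giving $d$ states. An original edge records its arrows, if selected, and the colors of its ends. With corner weights as before, $(S,F)$ has weight $\delta^L$. Further variables record $|S|$, $|F|$, and the cost, so (4) lets us sort the sum by $c$.

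For Steiner trees, we force the terminals to be active and keep $c=1$. For feedback vertex sets, we force $F=E(G[S])$ and keep $c=|S|-|F|$, which says that $G[S]$ is a forest. For connected dominating sets, we force $F=E(G[S])$, keep $c=1$, and use two passive colors. The first has weight $1$. The second has weight $-1$ and is forbidden next to an active vertex of $G$. Summing over these two colors removes exactly the sets $S$ that leave a vertex undominated. Lemma 3 completes the proof. ∎

Table I compares the resulting bounds with the previous ones, as collected in [9].

| Problem | Previous deterministic | Corollary 5 | Randomized [6, 9] |
|---|---|---|---|
| Hamiltonian cycle, travelling salesman | 5.543 | **5.034** | 5.034 |
| Longest cycle or path | 5.796 | **5.034** | 5.034 |
| Steiner tree | 8.037 | **5.844** | 3.989 |
| Feedback vertex set | 8.038 | **5.844** | 3.989 |
| Connected dominating set | 8.251 | **6.506** | 5.034 |

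*Table I. The constant $c$ in the running time $O^*(2^{c\sqrt n})$, with $\omega=2.372$ throughout. With $\omega$ close to $9/4$, the three distinct values from corollary 5 become $4.774$, $5.542$, and $6.170$.*

## III. LOWER BOUNDS AND THE MEANDER MATRIX

Having shown that four states per separator vertex suffice, we next show that a separator can carry almost that much information.

The *meander matrix* $M_m(\delta)$ is indexed by the non-crossing perfect matchings of $2m$ points on a line. There are $C_m=\binom{2m}{m}/(m+1)$ of these. The entry for two matchings is $\delta$ raised to the number of loops in their union. P. Di Francesco, O. Golinelli, and E. Guitter [22] prove that
$$\det M_m(\delta)=\prod_{j=1}^mU_j(\delta)^{\beta_j-2\beta_{j+1}+\beta_{j+2}},\qquad \beta_j:=\binom{2m}{m-j},\tag{5}$$
where $U_0=1$, $U_1=\delta$, and $U_{j+1}=\delta U_j-U_{j-1}$.

We need the matrix $M_m'(0)$, whose entry is one if the union is a single loop and zero otherwise. The following fact is known from the representation theory of the Temperley–Lieb algebra [23]. We derive it by comparing the order of a zero of (5) with the number of vanishing columns, as S. M. Flores and P. Kleban do in [24].

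**Lemma 6.** *The matrix $M_m'(0)$ is invertible.*

*Proof.* Because $M_m(0)=0$, we have $\det M_m'(0)=\lim_{\delta\to0}\delta^{-C_m}\det M_m(\delta)$. The polynomial $U_j$ has a simple zero at the origin if $j$ is odd and does not vanish there otherwise. So (5) vanishes to order
$$\sum_{j\text{ odd}}(\beta_j-2\beta_{j+1}+\beta_{j+2})=2(\beta_1-\beta_2+\beta_3-\dotsb)-\beta_1=\beta_0-\beta_1=C_m.$$
Here, we use the vanishing of the alternating sum of binomial coefficients. The limit is therefore nonzero. ∎

**Definition 7.** We place $b$ vertices on a line, preceded by an auxiliary point $*$. A *half-state* assigns a degree in $\{0,1,2\}$ to each vertex, with an odd number of ones. It also specifies a non-crossing perfect matching of $*$ and the vertices of degree one. We let $B$ be the number of half-states. We set $\Gamma(\alpha,\alpha')=1$ if the degrees of $\alpha$ and $\alpha'$ sum to two at every vertex and their matchings form a single loop, and $\Gamma(\alpha,\alpha')=0$ otherwise.

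After we permute its columns, $\Gamma$ is block diagonal with blocks $M_m'(0)$. Hence, it is invertible. Also, the bound $C_m\ge4^m/[(2m+1)(m+1)]$ gives
$$B=\sum_{j\text{ odd}}\binom bj2^{b-j}C_{(j+1)/2}\ \ge\ \frac{4^b}{(b+3)^2}.\tag{6}$$

To use these states, we must realize arbitrary combinations of them by plane graphs.

**Definition 8.** A *gadget* is a simple graph drawn in a closed disk, with pairwise non-adjacent *terminals* on the boundary and at least one *inner* vertex in the interior. A *solution* is an acyclic edge set with degree two at every inner vertex and degree at most two at every terminal. Its *pattern* comprises the degrees of the terminals and the matching of the degree-one terminals by its paths. We call any degree assignment with a nonempty non-crossing perfect matching of its degree-one terminals a pattern too.

**Lemma 9.** *Fix the terminals and a nonzero integer-valued function $f=f_+-f_-$ on patterns, with $f_\pm$ its positive and negative parts. For every integer $z\ge1$, one may construct a gadget that has exactly $f_+(\pi)+zf_-(\pi)$ solutions with pattern $\pi$. Deleting a bounded number of its vertices leaves a path with $O(z)$ vertices.*

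We prove this lemma in appendix B.

A *network* is a connected loopless plane multigraph with at least two nodes and maximum degree at most four. Its edges take values in $\{0,1\}^k$, and each node imposes a constraint on the values of its edges. We let $Z$ be the number of assignments that meet all constraints. The *cutwidth* of an ordering of the nodes is the largest number of edges leaving an initial segment. A *carving* is a ternary tree whose leaves are the nodes, and its width is the largest number of edges crossing one of its splits.

**Lemma 10.** *Fix $b$ and $k$ with $2^k\le B^2$. Then $Z$ is computable in polynomial time from the numbers of Hamiltonian cycles of polynomially many simple planar graphs of polynomial size. An ordering of cutwidth $c$ yields path decompositions of these graphs of width $2bc+O(1)$. If the network has a carving of width $c$, then these graphs have branchwidth at most $2bc+O(1)$.*

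*Proof.* We double every edge and encode its value injectively as a pair of half-states, one for each copy. The constraints reject pairs that encode no value. From now on, we work with the doubled network, whose degrees are even.

First, we choose at each node a non-crossing pairing of its edges such that the pairings form a single closed trail. To find one, we start from any non-crossing pairings. If there are several trails, then by connectedness, two consecutive edges at some node lie on different trails. We pair these two with each other and pair their former partners with each other. This creates no crossing and merges the two trails, so repeating it gives a single trail.

Next, we replace each node by a disk and each edge by $b$ terminals shared by the two disks at its ends. Suppose that we choose a half-state for each edge at a node. We keep the arcs that avoid $*$, and we join the partners of $*$ on different edges according to the chosen pairing. No arc of a half-state passes over the partner of $*$, so the result is a pattern, and it determines the half-states. We may thus regard any function $F_v$ of the half-states at a node $v$ as a function on patterns, zero on all other patterns.

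We insert the gadgets of lemma 9 for these functions, calling the resulting planar graph $G_z$. Its Hamiltonian cycles restrict to solutions of the gadgets. Conversely, solutions of the gadgets combine into a Hamiltonian cycle if and only if $\Gamma(\alpha_e,\alpha_e')=1$ for the two half-states on every edge $e$. Indeed, if this fails, then some terminal has the wrong degree or some cycle closes within the arcs of one edge. If it holds, then the arcs of each edge form one passage, and these passages follow the single closed trail.

The number of Hamiltonian cycles of $G_z$ is therefore a polynomial in $z$ of degree at most the number of nodes. By interpolation, we find its value at $z=-1$, which is
$$\sum_{\alpha,\alpha'}\ \prod_vF_v\ \prod_e\Gamma(\alpha_e,\alpha'_e).\tag{7}$$

Now we orient the edges arbitrarily. We let $F_v$ be the indicator function of the constraint at $v$, with the integer matrix $(\det\Gamma)\Gamma^{-1}$ applied to the argument for each incoming edge. (If some $F_v$ is zero, then $Z=0$.) Summing (7) over the half-state at the head of each edge gives $(\det\Gamma)^{|E|}Z$, where $|E|$ counts the edges of the doubled network. Only finitely many functions $F_v$ can occur, so all constants depend on $b$ alone.

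For the path decomposition, we process the nodes in order. A bag contains the terminals of the current cut, the terminals and the bounded part of the current gadget, and two consecutive vertices of its remaining path. For the branch decomposition, we attach the edges of each gadget, in the same order, to its leaf of the carving. ∎

The *primal graph* of a CNF formula joins two variables if they occur in a common clause. The following theorem shows in what sense theorem 4 is optimal.

**Theorem 11.** *The following are true.*

1. *Suppose that Hamiltonian cycles of planar graphs can be counted in time $O^*((4-\epsilon)^{\rm pw})$ for some $\epsilon>0$. Then for some $\epsilon'>0$, the satisfying assignments of a CNF formula, given with a path decomposition of width $p$ of its primal graph, can be counted in time $O^*((2-\epsilon')^p)$.*
2. *Suppose that they can be counted in time $O^*(2^{a\,{\rm bw}})$. Then for every $\eta>0$ and every fixed $t$, the cliques of size $3t$ in an $N$-vertex graph can be counted in time $O(N^{(a+\eta)t+A})$, with $A$ independent of $t$.*

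If $a$ is less than the exponent of matrix multiplication, then item 2 improves on the Nešetřil–Poljak algorithm [25] for large $t$.

*Proof.* We set $k=\lfloor2\log_2B\rfloor$. By (6), we may make $2b/k$ smaller than any given number above $1/2$ by choosing $b$ large.

To prove item 1, we discard the variables that occur in no clause, each of which contributes a factor of two. Every clause lies in a bag. We order the clauses by the positions of their bags and let $X_j$ be the bag of the $j$th clause. Each variable lies in consecutive sets $X_j$. We may thus assign it one of $p+1$ slots, with distinct slots within each bag. We divide the slots into $h=\lceil(p+1)/k\rceil$ groups of at most $k$.

The network is a grid with $h$ rows, an initial column, and one column for each clause.

- The horizontal edge entering column $j$ in row $i$ carries the values of the variables of $X_j$ in group $i$, with zeros in the empty slots.
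- The nodes of column $j$ require that the variables of $X_j\cap X_{j+1}$ keep their values.
- The vertical edge below row $i$ records whether a variable in the first $i$ groups satisfies the $j$th clause. The bottom node requires that the clause is satisfied.
- The vertical edges of the initial column are zero.

Thus $Z$ is the number of satisfying assignments. Ordering the nodes column by column gives cutwidth at most $h+1$. By lemma 10, we compute $Z$ in time $O^*((4-\epsilon)^{2bp/k})$, and $(4-\epsilon)^{2b/k}<2$ for large $b$.

To prove item 2, we let $V_1$, $V_2$, and $V_3$ each be a list of $t$ vertex names of $\lceil\log_2N\rceil$ bits. Each list fits in $g=\lceil t\lceil\log_2N\rceil/k\rceil$ rows. A CNF formula with $O(t^2N^2)$ clauses states that the $2t$ names in two lists are pairwise adjacent vertices. Indeed, we use one clause for each pair of positions and each forbidden pair of names.

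For each pair of lists, we build the above grid with $2g$ rows, keeping all variables throughout. We add outgoing edges to its last column that repeat their values. We arrange the three grids around a point and identify the outgoing edges that carry the same list. This creates no crossings, because we may order the rows of each grid freely.

Now $Z$ is $(3t)!$ times the number of cliques. Joining the three column-by-column orderings at one node gives a carving of width $2g+O(1)$. Lemma 10 thus gives graphs of branchwidth at most $(4b/k)\,t\log_2N+O(1)$. Their number and size are polynomial in $N$, with degree independent of $t$. Choosing $b$ large completes the proof. ∎

## IV. SUMMARY

Theorem 4 counts the Hamiltonian cycles of a planar graph deterministically in time $O^*(4^{\rm tw})$ and $O^*(2^{\omega\,{\rm bw}})$, with no assumption of bipartiteness. Theorem 11 shows that the first base is optimal unless the primal pathwidth hypothesis fails, and that the second exponent is optimal unless clique counting can be improved. Under the former hypothesis, planarity thus gives base exactly four for both treewidth and pathwidth.

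Corollary 5 improves every deterministic bound for polynomial weights in [9]. For cycles and paths, it matches the randomized bounds listed there, but for the other three problems it does not. We do not claim that the constants in front of $\sqrt n$ are optimal, and our algorithms do not handle unbounded weights efficiently.

## APPENDIX A: A PROOF OF LEMMA 2

In this appendix, we cut the sphere repeatedly along paths that lie in bags of the given tree decomposition.

Making every bag a clique gives a chordal graph, and every clique of that graph lies in a bag. Each face of $G$ is bounded by a cycle. If this cycle has length at least four, then it has a chord in the chordal graph. We draw this chord inside the face, even if it duplicates an edge. Repeating this gives a loopless plane multigraph $H\supset G$ whose faces are triangles, each lying in a bag.

We call a closed disk $D$ *admissible* if it is bounded by a cycle $C$ of $H$, possibly of length two, whose vertex set $K$ lies in a bag. An *ear* is a path with distinct ends on $C$ that otherwise runs through the interior of $D$. It may be a single edge.

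> **Claim:** If an admissible disk is not a face, then some bag contains $K$ and all vertices of an ear.

If $|K|=2$, then the triangle of $D$ on an edge of $C$ supplies the ear. So we suppose that $|K|\ge3$ and that the claim fails. In particular, no interior edge of $D$ has both ends on $C$.

First, we show that for every bag $X\supset K$, some connected set $J(X)$ of interior vertices avoids $X$ and has a neighbor of every vertex of $K$. We color the vertices of $D$ blue if they lie in $X$ and red otherwise. The triangle of $D$ on a chosen edge of $C$ has a red third vertex, because otherwise it would supply an ear or equal $D$.

Every triangle with both colors has exactly two edges with both colors, and these edges are interior to $D$. Crossing them, we follow a closed chain of distinct triangles. The red ends of the crossed edges form a connected set $J(X)$. The blue ends form a closed walk that uses the chosen edge of $C$ exactly once.

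Because $X$ contains no ear, every excursion of this walk into the interior returns to the vertex where it began. Deleting the excursions leaves a closed walk on $C$ that uses one edge exactly once, so it visits all of $K$. Hence, every vertex of $K$ has a neighbor in $J(X)$.

Now the bags that meet $J(X)$ all lie in one branch of the decomposition tree at $X$. We draw an arrow from $X$ to the adjacent bag $X'$ in that branch. Every vertex of $K$ lies in $X$ and in a bag of this branch, so $X'\supset K$. Following arrows in a finite tree, we reach two adjacent bags that point to each other. Their sets $J(X)$ and $J(X')$ are disjoint. These two sets, a new vertex outside $D$, and three vertices of $K$ give a planar $K_{3,3}$ minor. This contradiction proves the claim.

We find the ear by testing every bag, and it divides $D$ into two admissible disks. Starting from the complement of one face, we divide until only faces remain. This gives a ternary tree whose leaves are the faces of $H$. We assign each edge of $G$ to one incident face and replace each leaf by a binary tree on its at most three assigned edges. Deleting empty branches and suppressing nodes of degree two gives a branch decomposition $T$.

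One side of each split of $T$ comprises either the edges assigned to a disk or some edges of one triangle. In both cases, property 1 of definition 1 holds. At a node that divides a disk, the three middle sets lie in $K$ and the ear, hence in one bag. Only the two ends of the ear can lie in all three. At a node within a triangle, the middle sets lie in that triangle, and two disjoint sets of its edges share at most two vertices. Thus $T$ is circular, with span at most ${\rm tw}+1$. ∎

## APPENDIX B: A PROOF OF LEMMA 9

We construct the gadget in three steps. During the construction, we *mark* certain edges and require every solution to use them. At the end, we enforce this by subdividing each marked edge with a new inner vertex, which also makes the graph simple.

### 1. A graph that realizes every pattern

We place the terminals $v_1,\ldots,v_m$ along the bottom of the disk. Above them, we draw a horizontal path $u_1,\ldots,u_{4m}$, and we join $v_j$ to $u_{4j-3},\ldots,u_{4j}$. From each $u_i$, a marked strand runs upward. At the top, we join the strands in the pairs $(1,2),(3,4),\ldots$

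A *switch* between strands $i$ and $i+1$ cuts both strands and attaches the four marked ends to the corners of a new 4-cycle. A solution uses either the two vertical or the two horizontal edges of this cycle. We insert $(4m)^2$ rounds of switches, each round having one switch for every $i$.

First, we show that the switches realize every non-crossing perfect matching $M$ of the $u_i$ without closing a cycle. If $M$ has no nested arcs, then we set all switches vertically. Otherwise, it has an arc $(i,i+1)$ immediately enclosed by an arc $(a,c)$. Replacing these by $(a,i)$ and $(i+1,c)$ gives a non-crossing matching $M'$ of smaller total arc length. A horizontal switch at $i$ turns $M'$ into $M$ without closing a cycle. By induction, at most $(4m)^2$ horizontal switches suffice, and we use at most one in each round.

Next, we fix a pattern $\pi$. For each terminal of degree $j$, we use its edges to $j$ consecutive neighbors. Working from left to right, we begin at its first or second neighbor, so that the unchosen $u_i$ form runs of even length. The last run is even because the total degree is even. We pair the unchosen vertices by horizontal edges. Now each $u_i$ either leads to a degree-one terminal or belongs to a consecutive pair joined from below.

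We put the matching of $\pi$ on the vertices of the first kind and insert the pairs one at a time. To insert a pair, we take a matched vertex $a$ with no matched vertex between it and the pair. One exists because the matching is nonempty. If $c$ is its partner, then we match $a$ to the nearer member of the pair and $c$ to the other. This preserves the non-crossing property and the connection from $a$ to $c$, and it closes no cycle. The switches realize the final matching, so we obtain a solution with pattern $\pi$. We fix one such solution for each $\pi$.

We call the edges $u_iu_{i+1}$ and the left vertical edge of each switch *control edges*. A solution is determined by the control edges that it uses.

### 2. Constraints between edges

We let $\mathcal R$ be the set of faces that can be reached from the face left of the first strand by crossing marked edges. An unmarked edge is *accessible* if it borders a face of $\mathcal R$. By induction from left to right, every face between two consecutive strands, except the interior of a switch, is in $\mathcal R$. Hence, all control edges are accessible.

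We use three operations. Each replaces used edges by paths with the same ends, so each preserves patterns and acyclicity. Each also keeps the earlier accessible edges accessible.

1. **Construction:** We replace the middle of a marked edge bordering $\mathcal R$ by a path $p_0,\ldots,p_r$ and a hub adjacent to every $p_i$. The two outer pieces stay marked. We call this a *fan*.

   **Result:** A solution crosses the fan by a Hamiltonian path from $p_0$ to $p_r$. Removing the hub leaves an initial and a final segment of $p_0,\ldots,p_r$. Thus there are exactly $r$ choices, each omitting one path edge. All $r$ path edges are accessible.

2. **Construction:** Given two unmarked edges bordering a common face of $\mathcal R$, we subdivide each four times. We join the new vertices across that face by four marked rungs. This is the exclusive-or ladder of M. R. Garey, D. S. Johnson, and R. E. Tarjan [26].

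   **Result:** On each subdivided edge, a solution uses either segments 1, 3, and 5 or segments 2 and 4. Equal choices on the two edges close a cycle. Unequal choices give one path through the whole ladder that joins the ends of the first kind of edge. Thus, exactly one of the two original edges is used. From now on, the first segment of each represents it. The pieces of the divided face remain in $\mathcal R$ because the rungs are marked.

3. **Construction:** Given any two accessible edges, we choose a sequence of distinct faces of $\mathcal R$ between them. On each marked edge crossed, we insert a fan with $r=2$, and we put a ladder in each face of the sequence.

   **Result:** In such a fan, exactly one of $p_0p_1$ and the edge from $p_0$ to the hub is used, and these two edges border opposite faces. A ladder between an edge and $p_0p_1$ therefore copies the value of that edge into the next face. The last ladder forces exactly one of the two given edges to be used. Every solution with this property extends uniquely.

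We may now negate an accessible edge, by applying operation 3 to it and to a path edge of a new fan with $r=2$. We may also require that exactly one of $r$ accessible edges is used, by applying operation 3 to each of them and the corresponding path edge of a new fan of size $r$. In both cases, the allowed solutions extend uniquely.

### 3. Selecting the patterns

We list each pattern $\pi$ exactly $|f(\pi)|$ times and insert a fan with one path edge for each entry. We let $s_\ell$ indicate that its $\ell$th path edge is omitted. Exactly one $s_\ell$ holds, and by negation, each is represented by an accessible edge.

For each control edge $e$, we impose the condition that exactly one of the following holds: $e$ is unused, or $s_\ell$ holds for a particular entry $\ell$ whose fixed solution uses $e$. (Each such entry is a separate alternative.) The selected entry now forces its fixed solution.

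Finally, we insert a fan with $r=z+1$. In the same way, we require its first path edge to be used exactly when the selected entry has $f(\pi)<0$. This fan has $z$ choices if that edge is used and one choice otherwise. The number of solutions with pattern $\pi$ is therefore $f_+(\pi)+zf_-(\pi)$. Only the length of the path in this last fan depends on $z$, which proves the final assertion of the lemma. ∎
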